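\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=(\roman*)}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Pos}{\mathbf{Pos}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Lat}{\mathbf{L}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\cost}[1]{\lVert #1\rVert}

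\title[Birkhoff's problem on lattices of varieties]{Birkhoff's problem on lattices of varieties\\ for classical and relative algebraic theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{lattice of varieties, equational theory, Birkhoff--Mal'cev problem, relative algebraic theory, undecidability, infinitary algebra}
\subjclass[2020]{08B15, 06B15, 03D35, 18C10, 18C15}

\begin{document}

\begin{abstract}
The subvarieties of a variety of algebras form a lattice, and a problem of Birkhoff and Mal'cev asks for a description of the lattices obtained in this way.
In this paper, we show that even the finite configurations in these lattices admit no effective description: no algorithm decides whether a finite partial lattice can be realized by varieties so that its least element is the trivial variety.
The reason is that finitely many lattice equations can force a family of varieties to carry a configuration of rational vector spaces.
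In contrast, we solve the problem completely for algebraic theories relative to posets and for infinitary algebraic theories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Birkhoff's variety theorem \cite{Bir35} tells us which classes of models of an algebraic theory $\bT$ are definable by equations.
These classes form a lattice, whose dual is the lattice $\Lat(\bT)$ of equational theories extending $\bT$.
The greatest element $1$ of $\Lat(\bT)$ is generated by $x=y$ and corresponds to the trivial variety.
Birkhoff \cite{Bir46} and Mal'cev \cite{Mal68} asked which lattices arise in this way.

Every $\Lat(\bT)$ is an algebraic lattice in which $1$ is compact.
Away from $1$ there is no further restriction: every algebraic lattice is an interval of some $\Lat(\bT)$ \cite{Jez76}, and it becomes isomorphic to some $\Lat(\bT)$ when a new greatest element is added \cite{PT}.
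The difficulty lies in the ways in which $1$ can be a join, that is, in which varieties can intersect trivially.
The first restriction of this kind was found by Lampe.

\begin{theorem}[\cite{Lam86}]\label{thm:zipper}
In $\Lat(\bT)$, if $\bigvee_i a_i=1$ and $a_i\wedge c=z$ for all $i$, then $c=z$.
\end{theorem}

Stronger conditions were obtained in \cite{Ern88,Lam91}.
In another direction, Newrly \cite{New93} and Nurakunov \cite{Nur08} described the lattices $\Lat(\bT)$ as congruence lattices of monoids with additional operations.
No description in terms of the lattice alone is known.
One would expect such a description at least to tell us which implications like Theorem~\ref{thm:zipper} are true.
Our first main result is that this cannot be done effectively.

\begin{theorem}\label{thm:main1}
No algorithm decides whether an implication
\[
\sigma_1=\tau_1\ \&\ \cdots\ \&\ \sigma_n=\tau_n\ \Longrightarrow\ \sigma=\tau
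\]
between terms in $\vee,\wedge,1$ holds in $\Lat(\bT)$ for every finitary single-sorted algebraic theory $\bT$.
Likewise, no algorithm decides whether a finite partial lattice with $1$ has a $1$-preserving embedding into some $\Lat(\bT)$.
\end{theorem}

Both problems are decidable for the class of all lattices with $1$, by an argument of McKinsey \cite{McK43}.
By \cite{Jez76}, they are also decidable for the lattices $\Lat(\bT)$ if the constant $1$ is omitted.
Thus Theorem~\ref{thm:main1} concerns exactly what distinguishes lattices of equational theories from arbitrary lattices.
In this respect it differs from the earlier undecidability results, which concern full first-order theories \cite{BS75} or the finite sublattices of particular lattices of quasivarieties \cite{Nur12}.

Kawase \cite{Kaw23,Kaw24} introduced $\lambda$-ary algebraic theories relative to a locally $\lambda$-presentable category $\A$, showed that they are equivalent to $\lambda$-ary monads on $\A$, and extended Birkhoff's variety theorem to them.
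The problem of Birkhoff and Mal'cev therefore makes sense for each pair $(\A,\lambda)$, the classical case being $(\Set,\aleph_0)$.
Our second main result is that the problem has a complete answer as soon as we replace sets by posets or allow infinitary operations.

\begin{theorem}\label{thm:main2}
Let $\lambda$ be an infinite regular cardinal.
Suppose that $\A=\Pos$, or that $\A=\Set$ and $\lambda$ is uncountable.
Then a lattice is isomorphic to $\Lat(\bT)$ for some $\A$-relative $\lambda$-ary algebraic theory $\bT$ if and only if it is $\lambda$-algebraic and its greatest element is $\lambda$-compact.
\end{theorem}

In particular, every complete lattice is the lattice of subvarieties of a variety of infinitary algebras.
This is the analogue for varieties of the theorem of Gr\"atzer and Lampe on congruence lattices of infinitary algebras \cite{GL79}.

Two questions are not settled here.
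Theorem~\ref{thm:main1} concerns partial lattices, and we do not know whether it is decidable that a given finite lattice is isomorphic to some $\Lat(\bT)$.
Also, as in \cite{AFMS21,Kaw23}, the operators of a $\Pos$-relative theory need not be monotone, and we do not treat the problem for theories with monotone operators.

In Section~\ref{sec:prelim}, we recall relative algebraic theories and the relationship between equational theories and congruences of monoids.

In Section~\ref{sec:classical}, we prove Theorem~\ref{thm:main1}.
The main step is Theorem~\ref{thm:transfer}, which translates systems of conditions on subspaces of a rational vector space into systems of conditions on equational theories.
No permutability or modularity is assumed, so the vector space has to be extracted from lattice equations alone.
We do this by an argument in the spirit of Eckmann and Hilton \cite{EH62}, combined with the term condition, whose use in such questions goes back to \cite{FLT79,Tay82,Lam86}.
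The remaining step is the von Staudt coding of the word problem for groups, as in \cite{Hut73,Lip74}.

In Sections~\ref{sec:pos} and~\ref{sec:inf}, we prove the two cases of Theorem~\ref{thm:main2}.
These sections do not depend on Section~\ref{sec:classical}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Relative algebraic theories and their lattices}

We fix an infinite regular cardinal $\lambda$ and a set of $\lambda$ variables.
A context consists of fewer than $\lambda$ variables, and a Horn formula is a conjunction of fewer than $\lambda$ atomic formulas.
We recall the definitions of \cite{Kaw23,Kaw24} for $\A=\Set$ and $\A=\Pos$.
A \emph{base formula} is a Horn formula whose atoms are equations between variables or, for $\Pos$, inequalities between variables.

\begin{definition}\quad
\begin{enumerate}
\item An \emph{$\A$-relative $\lambda$-ary signature} is a set $\Omega$ of operators, each having a base formula-in-context as its arity.
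An \emph{$\Omega$-algebra} is an object $A$ of $\A$ with, for each operator, a map into $A$ from the set of tuples satisfying its arity.
\item A \emph{judgment} is a sequent $\phi\vdash_{\vec x}\psi$, where $\phi$ is a base formula and $\psi$ is a Horn formula that may contain operators.
It is \emph{valid} in an algebra if every tuple satisfying $\phi$ satisfies $\psi$.
\item An \emph{$\A$-relative $\lambda$-ary algebraic theory} is a pair $\bT=(\Omega,E)$ of a signature and a set of judgments.
A \emph{model} is an $\Omega$-algebra in which all judgments of $E$ are valid.
\item A judgment \emph{follows} from a set $D$ of judgments \emph{over $\bT$} if it is valid in every model of $(\Omega,E\cup D)$.
We denote by $\Lat(\bT)$ the lattice of all sets of judgments that are closed under this consequence relation, ordered by inclusion.
\end{enumerate}
\end{definition}

For $\lambda=\aleph_0$, the variety theorem of \cite{Kaw23} identifies the dual of $\Lat(\bT)$ with the lattice of classes of models closed under products, closed subobjects, $U$-retracts and filtered colimits, where $U$ is the forgetful functor to $\A$.
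For $\A=\Set$, base formulas can be removed by identifying variables, and we recover the usual equational theories.
All operators constructed in this paper are total.

\begin{definition}
An element $s$ of a complete lattice is \emph{$\lambda$-compact} if $s\le\bigvee X$ implies $s\le\bigvee X_0$ for some $X_0\subseteq X$ with $|X_0|<\lambda$.
A complete lattice is \emph{$\lambda$-algebraic} if every element is a join of $\lambda$-compact elements.
\end{definition}

The $\lambda$-compact elements include $0$ and are closed under joins of fewer than $\lambda$ elements.

\begin{proposition}\label{prop:necessary}
The lattice $\Lat(\bT)$ is $\lambda$-algebraic, and $1$ is $\lambda$-compact.
\end{proposition}
\begin{proof}
Suppose that $\phi\vdash_{\vec x}\psi$ follows from $D$.
For each $D_0\subseteq D$ with $|D_0|<\lambda$, take the model of $(\Omega,E\cup D_0)$ freely generated by a tuple satisfying $\phi$.
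These models form a $\lambda$-directed diagram whose colimit satisfies $E\cup D$.
The generating tuple satisfies $\psi$ in the colimit, hence at some stage, and so the judgment follows from some $D_0$.
Thus every judgment generates a $\lambda$-compact element.
The element $1$ is generated by $\top\vdash_{x,y}x=y$.
\end{proof}

Both of our representation theorems use the following criterion.

\begin{lemma}\label{lem:criterion}
Let $S$ be the set of $\lambda$-compact elements of a $\lambda$-algebraic lattice $L$.
Let $\bT$ be a theory with judgments $P_s$ $(s\in S)$ such that:
\begin{enumerate}
\item\label{c1} if $s\le\bigvee_{i\in I}s_i$ and $|I|<\lambda$, then $P_s$ follows from $\{P_{s_i}\}_{i\in I}$ over $\bT$;
\item\label{c2} every judgment is equivalent over $\bT$ to a set of judgments of the form $P_s$;
\item\label{c3} for every $a\in L$ with $a\neq1$, there is a model in which $P_s$ is valid if and only if $s\le a$.
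\end{enumerate}
Then $\Lat(\bT)\cong L$.
\end{lemma}
\begin{proof}
For $D\in\Lat(\bT)$, put $a_D:=\bigvee\{s\mid P_s\in D\}$.
By \ref{c1} and $\lambda$-compactness, $P_s\in D$ if and only if $s\le a_D$.
By \ref{c2}, $D$ is generated by these judgments, so $D\mapsto a_D$ is an order embedding.
It is surjective by \ref{c3}, the set of all judgments being sent to $1$.
\end{proof}

\subsection{Equational theories and monoids}

We call a $\Set$-relative $\aleph_0$-ary theory \emph{classical}.
For a monoid $M$, we denote by $\Con M$ its lattice of congruences and by $1_M$ its unit.
We write $s\equiv_\theta t$ for $(s,t)\in\theta$.
An element $c$ is a \emph{left zero} if $ct=c$ for all $t$, and a \emph{zero} if moreover $tc=c$ for all $t$.
The next lemma is well known; compare \cite{Lam86,New93}.

\begin{lemma}\label{lem:monoid}\quad
\begin{enumerate}
\item\label{m1} For every classical theory $\bT$, there are a monoid $M$ with a left zero and a $1$-preserving lattice embedding $\Lat(\bT)\to\Con M$.
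\item\label{m2} For every monoid $M$ with a zero, there is a classical theory $\bT$ with unary operators such that $\Lat(\bT)\cong\Con M$.
If $M$ is finitely generated, finitely many operators suffice.
\end{enumerate}
\end{lemma}
\begin{proof}\quad
\begin{enumerate}
\item Let $M$ be the set of terms in variables $x_0,x_1,\dots$, with the product $st:=s(t/x_0)$.
Its unit is $x_0$, and $x_1$ is a left zero.
Every equational theory is a congruence of $M$, binary joins and meets of equational theories are those of equivalence relations, and $x=y$ generates the total relation.
\item Let $o$ be the zero.
Take a unary operator for each $m\in M$, with the axioms $1_M(x)=x$, $m(n(x))=(mn)(x)$ and $o(x)=o(y)$.
An equation $m(x)=n(y)$ is equivalent to $m(x)=o(x)=n(x)$.
Hence an extension is determined by the congruence consisting of the pairs $(m,n)$ for which it contains $m(x)=n(x)$.
Every congruence $\theta$ occurs, as the model $M/\theta$ shows.
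The operators from a generating set of $M$ give a term-equivalent theory.\qedhere
\end{enumerate}
\end{proof}

\section{Undecidability in the classical case}\label{sec:classical}

\subsection{Linear systems}

\begin{definition}\label{def:system}
A \emph{linear system} $\Phi$ consists of a finite set $X$ of unknowns, among which are $p_1,p_2,p_3,q_1,q_2,q_3$, and finitely many conditions of the forms
\[
x\le y_1\vee\dots\vee y_n\quad(n\ge1)\qquad\text{and}\qquad x\wedge y=0,
\]
called \emph{inclusions} and \emph{disjointness conditions}.
We require that $\Phi$ contain
\begin{equation}\label{eq:frame}
x\le p_1\vee p_2\vee p_3,\qquad x\le q_1\vee q_2\vee q_3,\qquad p_i\wedge q_j=0
\end{equation}
for all $x\in X$ and all $i,j$.
A \emph{nonzero rational solution} of $\Phi$ is a family $(H_x)_{x\in X}$ of subspaces of a $\bQ$-vector space, of any dimension, that satisfies $\Phi$ and has $H_{p_1}\ne0$.
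\end{definition}

\begin{definition}
Let $\Phi$ be a linear system and let $L$ be a lattice with $1$.
A \emph{realization} of $\Phi$ in $L$ consists of elements $a,b\in L$ and, for each unknown $x$, an element of $L$ also denoted by $x$, such that:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $a\le x$ for every unknown $x$, all inclusions of $\Phi$ hold, and $x\wedge y=a$ for every disjointness condition $x\wedge y=0$ of $\Phi$;
\item\label{R2} $b\wedge(p_1\vee p_2\vee p_3)\le a$;
\item\label{R3} $b\vee p_1=1$;
\item\label{R4} $a\vee b\ne1$.
\end{enumerate}
\end{definition}

Our goal is to show that $\Phi$ has a realization in some $\Lat(\bT)$ exactly when it has a nonzero rational solution.

\subsection{From equational theories to vector spaces}\label{subsec:extract}

Throughout this subsection, we fix a monoid $M$ with a left zero $c$ and a realization of a linear system $\Phi$ in $\Con M$.
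Put
\[
z:=a\vee b,\qquad w:=p_1\vee p_2\vee p_3=q_1\vee q_2\vee q_3.
\]
The last equality, and $a\le x\le w$ for every unknown $x$, follow from \eqref{eq:frame} and \ref{R1}.

\begin{lemma}\label{lem:ueps}
There are $u,\epsilon\in M$ such that $u\equiv_z1_M$, $u\equiv_{p_1}\epsilon$, and $\epsilon^n\not\equiv_z1_M$ for all $n\ge1$.
\end{lemma}
\begin{proof}
The monoid $M/z$ is nontrivial by \ref{R4}, so its left zero $c$ is not invertible.
By \ref{R3}, there is a finite chain from $1_M$ to $c$ each of whose steps belongs to $b$ or $p_1$.
Some step $(s,s')$ passes from an element that is invertible modulo $z$ to one that is not.
Since $b\le z$, this step belongs to $p_1$.
Let $r$ be an inverse of $s$ modulo $z$, and put $u:=rs$ and $\epsilon:=rs'$.
Then $\epsilon$ is not invertible modulo $z$, so no positive power of it is congruent to $1_M$.
\end{proof}

We fix such $u$ and $\epsilon$.
The element $u$ is a unit only modulo $z$.
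The next lemma shows that, between suitable factors, it commutes like a unit already modulo $a$.

\begin{lemma}\label{lem:shift}
There are $A,B\in M$ with $A\equiv_z1_M\equiv_zB$ such that, for every $y\in M$,
\[
uy\equiv_wyu\quad\Longrightarrow\quad AuyB\equiv_aAyuB.
\]
\end{lemma}
\begin{proof}
Since $z=a\vee b$, there is a chain
\[
1_M\equiv_as_1\equiv_bt_1\equiv_as_2\equiv_bt_2\equiv_a\dots\equiv_as_m\equiv_bt_m\equiv_au.
\]
Put
\[
A:=s_1\cdots s_m,\quad A':=t_1\cdots t_m,\quad B:=s_m\cdots s_1,\quad B':=t_m\cdots t_1.
\]
All factors are congruent to $1_M$ modulo $z$.
Comparing $t_i$ with $s_i$, we get $A'\equiv_bA$ and $B'\equiv_bB$.
Comparing $t_i$ with $s_{i+1}$, we get $A'\equiv_aAu$ and $B'\equiv_auB$.
Therefore $A'yB\equiv_bAyB'$, and if $uy\equiv_wyu$, then also
\[
A'yB\equiv_aAuyB\equiv_wAyuB\equiv_aAyB'.
\]
The outer terms are thus congruent modulo $b\wedge w$, hence modulo $a$ by \ref{R2}.
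So are the inner terms.
\end{proof}

Let $U$ be the $w$-class of $u$.
For $y_1,\dots,y_k\in U$, put $f(y_1,\dots,y_k):=Ay_1\cdots y_kB$.

\begin{lemma}\label{lem:symmetric}
Modulo $a$, the element $f(y_1,\dots,y_k)$ is invariant under all permutations of $y_1,\dots,y_k$.
\end{lemma}
\begin{proof}
Fix $k$ and a permutation $\pi$.
Call $\vec y\in U^k$ \emph{good} if $f(\vec y)\equiv_af(\pi\vec y)$.
If $\vec y$ is congruent entrywise to a good tuple modulo some $\theta\ge a$, then $f(\vec y)\equiv_\theta f(\pi\vec y)$.
Since $p_i\wedge q_j=a$, we obtain:
\begin{itemize}
\item[$(*)$] a tuple that is congruent to a good tuple modulo some $p_i$, and to a good tuple modulo some $q_j$, is good.
\end{itemize}

We show that every tuple is good, by induction on the number $n$ of its entries different from $u$.
For $y\in U$, Lemma~\ref{lem:shift} applied to $u^iyu^j$ gives $Au^{i+1}yu^jB\equiv_aAu^iyu^{j+1}B$.
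This settles the case $n\le1$.

For $y\in U$, let $|y|_p$ be the least length of a chain from $u$ to $y$ with steps in $p_1\cup p_2\cup p_3$, and define $|y|_q$ similarly.
Such chains exist and stay in $U$.
Let $n\ge2$, and fix two positions $l\ne m$ with $y_l,y_m\ne u$.
We use an inner induction on $|y_l|_p+|y_m|_q$.
Replacing $y_l$ by its predecessor in a shortest $p$-chain gives a tuple which is good, by the outer hypothesis if that predecessor is $u$ and by the inner one otherwise.
In the same way, replacing $y_m$ by its predecessor in a shortest $q$-chain gives a good tuple.
Hence $\vec y$ is good by $(*)$.
\end{proof}

\begin{proposition}\label{prop:extract}
The system $\Phi$ has a nonzero rational solution.
\end{proposition}
\begin{proof}
Let $\bN[U]\subseteq\bZ[U]$ be the free commutative monoid and the free abelian group on the set $U$.
We order $\bN[U]$ by comparing coefficients; this order is directed.
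By Lemma~\ref{lem:symmetric}, $f(\xi)$ is well defined modulo $a$ for $\xi\in\bN[U]$.
Let $G\subseteq\bZ[U]$ be the subgroup of elements whose coefficients sum to zero.
For a congruence $\theta$ with $a\le\theta\le w$, define
\begin{align*}
G_\theta&:=\text{the subgroup of $G$ generated by }\{y-y'\mid y,y'\in U,\ y\equiv_\theta y'\},\\
N_\theta&:=\{g\in G\mid f(\xi+g)\equiv_\theta f(\xi)\text{ for all sufficiently large }\xi\in\bN[U]\}.
\end{align*}
For fixed $g\in G$ and $\xi_0\in\bN[U]$, we have $\xi+g\ge\xi_0$ for all sufficiently large $\xi$.
It follows that $N_\theta$ is a subgroup.
Moreover,
\[
G_\theta\subseteq N_\theta,\qquad N_\theta\cap N_{\theta'}=N_{\theta\wedge\theta'},\qquad G_\theta+G_{\theta'}=G_{\theta\vee\theta'}.
\]
The first holds because $\theta$ is a congruence, and the second because the order is directed.
The third holds because a chain with steps in $\theta\cup\theta'$ that starts in $U$ stays in $U$.

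For each unknown $x$, consider the subgroup $(G_x+N_a)/N_a$ of $G/N_a$.
These subgroups satisfy the inclusions of $\Phi$.
They also satisfy the disjointness conditions, since $x\wedge y=a$ implies
\[
(G_x+N_a)\cap(G_y+N_a)\subseteq N_x\cap N_y=N_a.
\]
Tensoring with $\bQ$ preserves sums and intersections of subgroups, so we obtain a rational solution.

To see that it is nonzero, we show that $\epsilon-u\in G_{p_1}$ has infinite order modulo $N_a$.
Suppose that $n(\epsilon-u)\in N_a$ with $n\ge1$, and consider
\[
Y:=\{y\in M\mid A\epsilon^nyB\equiv_aAu^nyB\}.
\]
By the definition of $N_a$, the set $Y$ contains a product $y_1\cdots y_k$ of elements of $U$.
If $y\in Y$ and $y'\equiv_{q_j}y$, then $A\epsilon^ny'B$ and $Au^ny'B$ are congruent modulo $q_j$.
They are also congruent modulo $p_1$, and $p_1\wedge q_j=a$, so $y'\in Y$.
Thus $Y$ is a union of $w$-classes, and in particular $u^k\in Y$.
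Reducing $A\epsilon^nu^kB\equiv_aAu^{n+k}B$ modulo $z$ gives $\epsilon^n\equiv_z1_M$, contrary to Lemma~\ref{lem:ueps}.
\end{proof}

\subsection{From vector spaces to equational theories}

We carry out the converse construction for arbitrary groups, since this will allow us to use a finite signature later.

\begin{definition}
Let $G$ be a group and let $\nu:G\to(\bQ,+)$ be a homomorphism.
Denote by $G^o$ the monoid obtained by adjoining a zero $o$ to $G$.
We define a submonoid of $G^o\times G^o$ by
\[
M(G,\nu):=\{(g,g)\mid\nu(g)\ge0\}\cup\{(o,g)\mid\nu(g)>0\}\cup\{(o,o)\}.
\]
\end{definition}

The element $(o,o)$ is a zero of $M(G,\nu)$.
If $\nu(G)=\bZ$ and $\ker\nu$ is finitely generated, then so is $M(G,\nu)$.
Indeed, it is generated by its copy of $\ker\nu$ together with $(t,t)$, $(o,t)$ and $(o,o)$, where $\nu(t)=1$.

\begin{proposition}\label{prop:realize}
Suppose that normal subgroups $H_x$ of $G$ satisfy a linear system $\Phi$, and that $\nu(H_{p_1})\ne0$.
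Then $\Phi$ has a realization in $\Con M(G,\nu)$.
\end{proposition}
\begin{proof}
For a normal subgroup $H$, let $\theta_H$ be the kernel of the first projection followed by $G^o\to(G/H)^o$.
Clearly $\theta_H\wedge\theta_K=\theta_{H\cap K}$.
We claim that $\theta_H\vee\theta_K=\theta_{HK}$.
Suppose that $g'=ghk$, where $h\in H$, $k\in K$ and $\nu(g),\nu(g')\ge0$.
Since
\[
\nu(gh)+\nu(gk)=\nu(g)+\nu(g')\ge0,
\]
at least one of $(gh,gh)$ and $(gk,gk)$ belongs to $M(G,\nu)$.
Either of them links $(g,g)$ to $(g',g')$ by one step in $\theta_H$ and one in $\theta_K$.
This proves the claim.

Assign $\theta_{H_x}$ to $x$, and let $a$ and $b$ be the kernels of the first and second projections.
Then \ref{R1} holds.
The only nontrivial $b$-classes are the pairs $\{(g,g),(o,g)\}$ with $\nu(g)>0$.
No $\theta_H$ identifies such a pair, which gives \ref{R2}.
For $h\in H_{p_1}$ with $\nu(h)>0$, we have
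\[
1_M\equiv_{p_1}(h,h)\equiv_b(o,h)\equiv_{p_1}(o,o).
\]
A congruence identifying the unit with the zero is total, which gives \ref{R3}.
Finally, $\{1_M\}$ is a class of both $a$ and $b$, which gives \ref{R4}.
\end{proof}

\begin{theorem}\label{thm:transfer}
For a linear system $\Phi$, the following are equivalent:
\begin{enumerate}
\item\label{t1} $\Phi$ has a realization in $\Lat(\bT)$ for some classical theory $\bT$.
\item\label{t2} $\Phi$ has a nonzero rational solution.
\end{enumerate}
\end{theorem}
\begin{proof}
{[\ref{t1}$\implies$\ref{t2}]}
Combine Lemma~\ref{lem:monoid}\ref{m1} with Proposition~\ref{prop:extract}.

{[\ref{t2}$\implies$\ref{t1}]}
Let $G$ be the ambient vector space and let $\nu$ be a linear functional that does not vanish on $H_{p_1}$.
Then apply Proposition~\ref{prop:realize} and Lemma~\ref{lem:monoid}\ref{m2}.
\end{proof}

\subsection{The undecidability theorem}

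We use the fact that there is a finitely presented torsion-free group $\Gamma$ with unsolvable word problem.
For example, \cite{CM99} gives one of cohomological dimension two.
We fix such a group.

Given a word $\omega$ in the generators of $\Gamma$, we can compute a finite presentation of $\Gamma$ with the following properties:
\begin{itemize}
\item the set $Y$ of generators contains a symbol $e$ for the unit and a symbol $d$ for $\omega$;
\item every relation has the form $gh=k$ with $g,h,k\in Y$;
\item the relations include $eg=g$ and $ge=g$ for all $g\in Y$.
\end{itemize}
It suffices to introduce names for the inverses of the generators and for the initial segments of $\omega$ and of the relators.

\begin{definition}
The linear system $\Phi_\omega$ has the unknowns $p_i$, $q_i$, $\ell$, and $g_{12},g_{23},g_{13}$ for each $g\in Y$.
It consists of \eqref{eq:frame} and the following conditions, where $g\in Y$ and $i<j$:
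\begin{gather}
p_1\wedge p_2=0,\qquad p_1\le\ell,\qquad p_2\le\ell,\qquad\ell\wedge p_3=0;\label{eq:indep}\\
\begin{gathered}
g_{ij}\le p_i\vee p_j,\qquad p_i\le g_{ij}\vee p_j,\qquad p_j\le g_{ij}\vee p_i,\\
g_{ij}\wedge p_i=0,\qquad g_{ij}\wedge p_j=0;
\end{gathered}\label{eq:graph}\\
k_{13}\le h_{12}\vee g_{23}\quad\text{for each relation }gh=k;\label{eq:mult}\\
d_{12}\wedge e_{12}=0.\label{eq:word}
\end{gather}
\end{definition}

\begin{theorem}\label{thm:undecidable}
There is a classical theory $\bT_0$ with finitely many unary operators such that, for every word $\omega$, the following are equivalent:
\begin{enumerate}
\item\label{u1} $\omega\ne1$ in $\Gamma$.
\item\label{u2} $\Phi_\omega$ has a realization in $\Lat(\bT_0)$.
\item\label{u3} $\Phi_\omega$ has a realization in $\Lat(\bT)$ for some classical theory $\bT$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $R:=\bZ[\Gamma]$ be the group ring, and let $\gamma\in\Gamma$ act on $R^3$ by right multiplication by $\gamma^{-1}$.
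Put $G:=R^3\rtimes\Gamma$, and let $\nu:G\to\bZ$ be the sum of the coefficients of the first coordinate.
The augmentation ideal of $R$ is a finitely generated right ideal, so $\ker\nu$ is a finitely generated group.
Let $\bT_0$ be the theory given by Lemma~\ref{lem:monoid}\ref{m2} for the finitely generated monoid $M(G,\nu)$.

{[\ref{u1}$\implies$\ref{u2}]}
Assign to $p_1,p_2,p_3$ the three coordinate axes of $R^3$, and to $\ell$ the sum of the first two.
With $v$ ranging over $R$, put
\begin{gather*}
q_1:=\{(v,v,0)\},\qquad q_2:=\{(0,v,v)\},\qquad q_3:=\{(v,v,v)\},\\
g_{12}:=\{(v,-gv,0)\},\qquad g_{23}:=\{(0,v,-gv)\},\qquad g_{13}:=\{(v,0,-gv)\}.
\end{gather*}
These are right $R$-submodules, hence normal subgroups of $G$.
They satisfy \eqref{eq:frame} and \eqref{eq:indep}--\eqref{eq:mult}.
Since $d$ has infinite order and elements of $R$ have finite support, $dv=v$ implies $v=0$.
This gives \eqref{eq:word}, and Proposition~\ref{prop:realize} applies.

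{[\ref{u2}$\implies$\ref{u3}]}
This is trivial.

{[\ref{u3}$\implies$\ref{u1}]}
By Theorem~\ref{thm:transfer}, there is a nonzero rational solution $(H_x)$.
Put $V_i:=H_{p_i}$.
By \eqref{eq:indep}, the sum $V_1+V_2+V_3$ is direct.
By \eqref{eq:graph},
\[
H_{g_{ij}}=\{v-\rho_{ij}(g)v\mid v\in V_i\}
\]
for an isomorphism $\rho_{ij}(g):V_i\to V_j$.
Comparing components in \eqref{eq:mult}, we get $\rho_{13}(k)=\rho_{23}(g)\rho_{12}(h)$ for each relation $gh=k$.
Identify $V_1,V_2,V_3$ along $\rho_{12}(e)$ and $\rho_{23}(e)$.
The relations $eg=g$ and $ge=g$ then give $\rho_{12}(g)=\rho_{13}(g)=\rho_{23}(g)$.
Hence $\rho_{12}$ defines a representation of $\Gamma$ on $V_1$.
If $\omega=1$, then $H_{d_{12}}=H_{e_{12}}$, and this space is zero by \eqref{eq:word}.
This is impossible because it is isomorphic to $V_1\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The conditions \ref{R1}--\ref{R3} for $\Phi_\omega$ are finitely many equations in $\vee,\wedge,1$, computable from $\omega$.
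By Theorem~\ref{thm:undecidable}, they imply $a\vee b=1$ in every $\Lat(\bT)$ if and only if $\omega=1$ in $\Gamma$.
This proves the first assertion.

Given a counterexample to an implication, the values of its subterms, together with $1$, form a partial lattice of bounded size in which the implication already fails.
Conversely, an embedding of any such partial lattice gives a counterexample.
These partial lattices can be listed effectively, so the second assertion follows from the first.
\end{proof}

The same proof works for any class of classical theories containing $\bT_0$.
In particular, the problem is undecidable for the single lattice $\Lat(\bT_0)$.

\begin{example}
Theorem~\ref{thm:transfer} also produces explicit laws.
Let $\Phi$ consist of all inclusions with $n\le3$ and all disjointness conditions that hold among the subspaces of $\mathbb F_2^3$.
Here $p_i$ are the axes, $x_{ij}$ is the third point on the line $p_i\vee p_j$, $y$ is the seventh point, and $(q_1,q_2,q_3):=(x_{12},x_{23},y)$.
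As above, a rational solution can be written inside some $V^3$ with
\[
x_{12}=\{(v,-v,0)\},\qquad x_{23}=\{(0,v,-v)\},\qquad x_{13}=\{(v,0,-v)\}.
\]
An element $(v_1,v_2,v_3)$ of $y$ satisfies $v_1+v_2=v_2+v_3=v_1+v_3=0$, so $y=0$.
Then $p_3\le y\vee x_{12}$ forces $V=0$.
Thus \ref{R1}--\ref{R3} for the Fano plane imply $a\vee b=1$ in every lattice of equational theories.
The corresponding implication fails for every linear system taken from the rational projective plane.
\end{example}

\section{Algebraic theories relative to posets}\label{sec:pos}

In this section and the next, we fix a $\lambda$-algebraic lattice $L$ in which $1$ is $\lambda$-compact, and denote by $S$ its set of $\lambda$-compact elements.
We assume $0\ne1$, since the one-element lattice is represented by the theory with the axiom $x=y$.

We encode the elements of $S$ by inequalities between constants, and joins by conditional axioms, in the manner of the Birkhoff--Frink representation by subalgebras \cite{BF48}.
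Further constants and operators will make every judgment equivalent to such inequalities.

\subsection{The construction}

Let $\Omega_0$ consist of:
\begin{itemize}
\item constants $c_s,c'_s$ for $s\in S$;
\item constants $k_{Q,\alpha,x}$, where $Q$ is a poset whose underlying set is an ordinal less than $\lambda$, $\alpha<\lambda$, and $x\in Q$;
\item two operators $h,h'$ in the context $x_1,x_2,x_3,x_4$.
\end{itemize}
A \emph{rule} is a triple $\rho=(\chi,\vec t,s)$, where $\chi$ is a conjunction of fewer than $\lambda$ inequalities between variables of a context $\vec x$, $\vec t$ is a tuple of closed terms of the same length as $\vec x$, and $s\in S$.
We will enlarge $\Omega_0$ by two operators $g_\rho,g'_\rho$ in the context $\vec x$ for each of certain rules $\rho$.
We call $(g_\rho,g'_\rho)$ a \emph{pair with premise $\chi$}, and $(h,h')$ a \emph{pair with premise $x_1\le x_2$}.
Consider the equations
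\begin{equation}\label{eq:special}
g_\rho(\vec t)=c_s,\quad g'_\rho(\vec t)=c'_s,\quad h(c_1,c'_1,y,y')=y,\quad h'(c_1,c'_1,y,y')=y'.
\end{equation}
A term is \emph{normal} if no subterm is an instance of a left-hand side of \eqref{eq:special}.

\begin{definition}\label{def:cost}
For closed normal terms $u,v$, define $\cost{u\le v}\in S$ recursively to be:
\begin{enumerate}
\item\label{k1} $0$, if $u=v$, or if $u=k_{Q,\alpha,x}$ and $v=k_{Q,\alpha,y}$ with $x\le y$ in $Q$;
\item\label{k2} $s$, if $(u,v)=(c_s,c'_s)$;
\item\label{k3} $\cost{\chi(\vec u)}$, if $(u,v)=(f(\vec u),f'(\vec u))$ for a pair $(f,f')$ with premise $\chi$;
\item $1$, otherwise.
\end{enumerate}
Here $\cost{\chi(\vec u)}$ is the join of the values of the inequalities in $\chi(\vec u)$.
A rule $(\chi,\vec t,s)$ is \emph{sound} if the terms $\vec t$ are normal and $s\le\cost{\chi(\vec t)}$.
\end{definition}

Normality and these values do not change when the signature is enlarged.
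Let $\Omega_{\beta+1}$ be obtained from $\Omega_\beta$ by adding $g_\rho,g'_\rho$ for all sound rules over $\Omega_\beta$, and take unions at limit ordinals.
Put $\Omega:=\Omega_\lambda$.
Since $\lambda$ is regular, $\Omega$ contains the operators of every sound rule over $\Omega$.

\begin{definition}
Let $\bT_L:=(\Omega,E)$, where $E$ consists of:
\begin{itemize}
\item the equations \eqref{eq:special};
\item the inequalities $k_{Q,\alpha,x}\le k_{Q,\alpha,y}$ for $x\le y$ in $Q$;
\item the judgment $\chi\vdash_{\vec x}f(\vec x)\le f'(\vec x)$ for each pair $(f,f')$ with premise $\chi$.
\end{itemize}
Let $P_s$ be the judgment $\top\vdash c_s\le c'_s$.
\end{definition}

We note two consequences of the axioms.
If $(\chi,\vec t,s)$ is sound, then $P_s$ follows from $\chi(\vec t)$.
Also, $P_1$ implies $y\le y'$ for all $y,y'$, and hence every judgment.

\subsection{The representation theorem}

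\begin{lemma}\label{lem:posmodel}
For every $a\ne1$ in $L$, there is a model of $\bT_L$ in which $P_s$ is valid if and only if $s\le a$.
\end{lemma}
\begin{proof}
Take the set of closed normal terms.
An operator acts by forming a term, and replacing it by the corresponding right-hand side if it is an instance of a left-hand side of \eqref{eq:special}.
Put $u\le_av$ if $\cost{u\le v}\le a$.
As $a\ne1$, this relation is a disjoint union of copies of posets $Q$, two-element chains and single points, so it is a partial order.

The first two groups of axioms clearly hold.
For the third, suppose that $\vec u$ satisfies the premise $\chi$ of $(f,f')$, so that $\cost{\chi(\vec u)}\le a$.
If $f(\vec u)$ is normal, then so is $f'(\vec u)$, and the conclusion holds by Definition~\ref{def:cost}\ref{k3}.
If $f=g_\rho$ with $\rho=(\chi,\vec u,s)$, then the conclusion is $c_s\le_ac'_s$, which holds by soundness.
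The case where $f=h$ and $\vec u$ begins with $c_1,c'_1$ does not occur, since $c_1\not\le_ac'_1$.
\end{proof}

\begin{lemma}\label{lem:posjudgment}
Every judgment is equivalent over $\bT_L$ to a set of judgments $P_s$.
\end{lemma}
\begin{proof}
It suffices to consider a judgment $\phi\vdash\sigma\le\tau$.
After identifying variables, we may assume that its context is one of the posets $Q$ and that $\phi$ lists the inequalities of $Q$.
By \eqref{eq:special} and induction on terms, we may assume that $\sigma$ and $\tau$ are normal.

Choose $\alpha<\lambda$ such that no constant $k_{Q,\alpha,x}$ occurs in $\sigma$, in $\tau$, or in the tuple $\vec t$ of a rule one of whose operators occurs in $\sigma$ or $\tau$.
This is possible since these terms contain fewer than $\lambda$ symbols.
Write $u^*$ for the result of substituting $k_{Q,\alpha,x}$ for each variable $x$ in $u$.
By the choice of $\alpha$, the map $u\mapsto u^*$ is injective on the subterms of $\sigma$ and $\tau$, and sends them to normal terms.
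Put $s:=\cost{\sigma^*\le\tau^*}$.
The given judgment implies $\sigma^*\le\tau^*$, and hence $P_s$ by the sound rule $(x\le y,(\sigma^*,\tau^*),s)$.

We prove the converse.
If $s=1$, there is nothing to show.
Otherwise, we show by induction on $u$ that $P_s$ implies $\phi\vdash u\le v$ whenever $u,v$ are subterms of $\sigma$ or $\tau$ with $\cost{u^*\le v^*}\le s$.
One of the first three cases of Definition~\ref{def:cost} applies to $(u^*,v^*)$.
In case \ref{k1}, either $u=v$, or $u\le v$ belongs to $\phi$ or to $E$.
In case \ref{k2}, the inequality is $P_{s'}$ with $s'\le s$, which follows by the sound rule $(x\le y,(c_s,c'_s),s')$.
In case \ref{k3}, injectivity gives $u=f(\vec u)$ and $v=f'(\vec u)$ for the same tuple $\vec u$.
The induction hypothesis gives $\phi\vdash\chi(\vec u)$, and the axiom for $(f,f')$ gives $\phi\vdash u\le v$.
\end{proof}

\begin{theorem}\label{thm:pos}
The $\Pos$-relative $\lambda$-ary algebraic theory $\bT_L$ satisfies $\Lat(\bT_L)\cong L$.
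\end{theorem}
\begin{proof}
If $s\le\bigvee_{i\in I}s_i$ with $|I|<\lambda$, then the rule $\bigl(\bigwedge_ix_i\le y_i,\ (c_{s_i},c'_{s_i})_i,\ s\bigr)$ is sound.
This gives condition \ref{c1} of Lemma~\ref{lem:criterion}.
The other two conditions are Lemmas~\ref{lem:posjudgment} and~\ref{lem:posmodel}.
\end{proof}

\section{Infinitary algebraic theories}\label{sec:inf}

We now return to $\A=\Set$ and assume that $\lambda$ is uncountable.
Subsection~\ref{subsec:extract} relied on the fact that a join of congruences is computed by finite chains.
An infinitary operation can combine chains of unbounded length, and the construction below exploits this.

\subsection{Operations on a labeled forest}

Let $F$ be the disjoint union of $\lambda$ isolated points and, for each nonempty finite sequence in $S\setminus\{0\}$, a path whose edges are labeled by that sequence.
For $s\ne0$, let $c_s,c'_s$ be the ends of the path with the single label $s$.
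Let $c_0=c'_0$ be an isolated point.

For $u,v\in F$, let $d(u,v)$ be the join of the labels between $u$ and $v$ if they lie in the same component, and $1$ otherwise.
For tuples, put $d(\vec u,\vec v):=\bigvee_id(u_i,v_i)$.
Call $B\subseteq F$ \emph{small} if it is a union of fewer than $\lambda$ components.
A \emph{$B$-cell} of $F^I$ is a product $\prod_{i\in I}D_i$ in which each $D_i$ is a singleton contained in $B$ or is $F\setminus B$.

\begin{definition}
A map $f:F^I\to F$ with $|I|<\lambda$ is \emph{admissible} if:
\begin{enumerate}
\item $d(f(\vec u),f(\vec v))\le d(\vec u,\vec v)$ for all $\vec u,\vec v$;
\item there is a small set $B$, called a \emph{support} of $f$, such that on each $B$-cell $\prod_iD_i$ the map $f$ is either constant with value in $B$, or the projection to a coordinate $i$ with $D_i=F\setminus B$.
\end{enumerate}
\end{definition}

A small set containing a support is a support, and a common support of $f$ and of all $g_i$ is a support of $f((g_i)_i)$.
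Hence the admissible maps are closed under composition.
They include all projections and constants.

Let $\bT'_L$ be the theory whose operators are the admissible maps and whose axioms are all equations valid in $F$.
Every term is equal over $\bT'_L$ to a single operator.
Let $P_s$ be the equation $c_s=c'_s$.

\begin{lemma}\label{lem:ground}
The following hold over $\bT'_L$.
\begin{enumerate}
\item\label{g1} $P_s$ implies $y=y'$ for all $y,y'\in F$ with $d(y,y')\le s$.
\item\label{g2} For $u,v\in F$, the equation $u=v$ implies $P_s$ for each label $s$ between $u$ and $v$.
It implies $P_1$ if $u$ and $v$ lie in different components.
\item\label{g3} If $s\le\bigvee_{i\in I}s_i$ and $|I|<\lambda$, then $P_s$ follows from $\{P_{s_i}\}_{i\in I}$.
\item\label{g4} $P_1$ implies every equation.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $W\subseteq F^I$ an \emph{$s$-cut} if $W\subseteq B^I$ for some small $B$, and $d(\vec u,\vec v)\ge s$ whenever $\vec u\in W$ and $\vec v\notin W$.
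In that case, for $d(y,y')\le s$, the map with value $y$ on $W$ and $y'$ elsewhere is admissible.
Thus, for $\vec u\in W$ and $\vec v\notin W$, the equations $u_i=v_i$ $(i\in I)$ imply $y=y'$.

The part of a path on one side of an edge labeled $s$ is an $s$-cut, and a component is a $1$-cut.
This proves \ref{g1} and \ref{g2}.

For \ref{g3}, by \ref{g1} and transfinite induction on partial joins, it suffices to treat the join of two nonzero elements and the join of an increasing sequence of limit length.

Let $s,t\ne0$, and let $R_n$ be the path with $n\ge1$ edges labeled alternately by $s$ and $t$.
Number its vertices $0,\dots,n$, and let $W\subseteq\prod_nR_n$ be the set of bounded sequences.
If $\vec u\in W$ and $\vec v\notin W$, then either some $v_n$ lies outside $R_n$, or some $u_n$ and $v_n$ are at least two edges apart.
Since $\lambda$ is uncountable, $W$ is therefore an $(s\vee t)$-cut.
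It contains the sequence of first vertices but not the sequence of last vertices.
By \ref{g1}, $P_s$ and $P_t$ identify the two ends of every $R_n$, so they imply $P_{s\vee t}$.

Next, let $(s_\beta)_{\beta<\gamma}$ be increasing with join $s\ne0$, where $\gamma<\lambda$ is a limit ordinal.
Let $W\subseteq\prod_\beta\{c_{s_\beta},c'_{s_\beta}\}$ consist of the tuples that agree with $(c_{s_\beta})_\beta$ from some index on.
Any other tuple of this product differs from each member of $W$ at cofinally many indices, and tuples outside the product are at distance $1$ from $W$.
So $W$ is an $s$-cut containing $(c_{s_\beta})_\beta$ but not $(c'_{s_\beta})_\beta$, and the $P_{s_\beta}$ imply $P_s$.

For \ref{g4}, put $k(v,x,y):=x$ if $v=c_1$ and $k(v,x,y):=y$ otherwise.
This map is admissible because $c_1$ is at distance $1$ from every other point.
Then $P_1$ gives $x=k(c_1,x,y)=k(c'_1,x,y)=y$.
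\end{proof}

\subsection{The representation theorem}

\begin{lemma}\label{lem:infequation}
Every equation is equivalent over $\bT'_L$ to a set of equations $P_s$.
\end{lemma}
\begin{proof}
Consider an equation $f=g$, where $f,g:F^I\to F$ are admissible with a common support $B$.
If $f(\vec u)$ and $g(\vec u)$ lie in different components for some $\vec u$, then the equation is equivalent to $P_1$ by Lemma~\ref{lem:ground}.
So assume that they always lie in the same component.
As $F\setminus B$ contains at least two components, on each $B$-cell either $f$ and $g$ are both constant, or they are the same projection.
In particular, they agree on $Z:=f^{-1}(F\setminus B)$.
For each component $C\subseteq B$, put $Z_C:=f^{-1}(C)=g^{-1}(C)$.
The sets $Z$ and $Z_C$ are unions of $B$-cells and partition $F^I$.
Tuples in different parts are at distance $1$, because their images under $f$ are.

Let $\Lambda$ be the set of labels that occur between $f(\vec u)$ and $g(\vec u)$ for some $\vec u$.
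By Lemma~\ref{lem:ground}\ref{g2}, $f=g$ implies $P_s$ for all $s\in\Lambda$.
We now assume these equations and derive $f=g$.

Fix a component $C\subseteq B$, and number its vertices $0,\dots,n$.
Let $f_C$ and $g_C$ agree with $f$ and $g$ on $Z_C$ and take the value $0\in C$ elsewhere.
Define
\[
m(y,\vec x):=
\begin{cases}
\min\bigl(f(\vec x),\max(g(\vec x),y)\bigr)&\text{if }y\in C\text{ and }\vec x\in Z_C,\\
0&\text{otherwise}.
\end{cases}
\]
For each $a\in L$, the relation $d(u,v)\le a$ partitions $C$ into intervals, so it is compatible with $\min$ and $\max$.
Also, $C\times Z_C$ is at distance $1$ from its complement.
Hence $m$ is admissible with support $B$.
The maps $m(j,-)$ and $m(j+1,-)$ differ only at tuples $\vec x\in Z_C$ with $g(\vec x)\le j<f(\vec x)$.
Thus either they coincide, or the edge $\{j,j+1\}$ has its label in $\Lambda$.
In both cases $m(j,\vec x)=m(j+1,\vec x)$ is derivable, in the second by Lemma~\ref{lem:ground}\ref{g1}.
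We obtain $f_C=m(n,-)=m(0,-)$.
The map $m(0,-)$ is unchanged when $f$ and $g$ are interchanged, so $f_C=g_C$ is derivable.

Finally, define $k(\vec x,(y_C)_C)$ to be $y_C$ if $\vec x\in Z_C$, and $f(\vec x)$ if $\vec x\in Z$.
This map has fewer than $\lambda$ arguments and is admissible with support $B$.
Therefore we can derive
\[
f(\vec x)=k\bigl(\vec x,(f_C(\vec x))_C\bigr)=k\bigl(\vec x,(g_C(\vec x))_C\bigr)=g(\vec x).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:inf}
If $\lambda$ is uncountable, the $\lambda$-ary algebraic theory $\bT'_L$ satisfies $\Lat(\bT'_L)\cong L$.
\end{theorem}
\begin{proof}
For $a\in L$, the relation $d(u,v)\le a$ is an equivalence relation on $F$ that is compatible with all admissible maps.
The quotient is a model in which $P_s$ is valid if and only if $s\le a$.
Together with Lemmas~\ref{lem:ground}\ref{g3} and~\ref{lem:infequation}, this verifies the conditions of Lemma~\ref{lem:criterion}.
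\end{proof}

Proposition~\ref{prop:necessary} and Theorems~\ref{thm:pos} and~\ref{thm:inf} prove Theorem~\ref{thm:main2}.

\begin{corollary}
Every complete lattice is isomorphic to the lattice of subvarieties of a variety of algebras with a set of infinitary operations.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:inf} to the dual lattice, with $\lambda$ an uncountable regular cardinal larger than its cardinality.
\end{proof}

\begin{remark}
In the cases covered by Theorem~\ref{thm:main2}, the two problems of Theorem~\ref{thm:main1} are decidable.
Indeed, let $X$ be a finite subset of a lattice, with $1\in X$.
The joins of nonempty subsets of $X$, together with a new least element, form a lattice of size at most $2^{|X|}$ which preserves all binary joins and meets lying within $X$.
Every finite lattice occurs in Theorem~\ref{thm:main2}, so a finite search suffices.
Thus the undecidability in the classical case depends on both the base category and the finiteness of arities.
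\end{remark}

\end{document}
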